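\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Closed Range Integral Operators on $H^p$, $0<p\le\infty$,\\ and Sharp Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $g\in H^\infty$, let $S_gf(z)=\int_0^z f'(w)g(w)\,dw$. We show that a single condition on
the level sets of $g$ characterizes the bounded operators $S_g$ with closed range on $H^p$, for
every $0<p\le\infty$. On $H^\infty$, where no area function is available, we prove that the norm
of the inverse of $S_g$ is comparable to the norm of $S_g$. For $p<\infty$, we prove that
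$\|S_gf\|_{H^p}\ge c\,e^{-C_p/(1-\eta)}\|f-f(0)\|_{H^p}$ as soon as $\{|g|>c\}$ meets every
pseudo-hyperbolic disk of radius $\eta$. This bound involves neither an area density nor
$\|g\|_\infty$, and it is optimal apart from the value of $C_p$. The same holds on $BMOA$ and on
the Besov spaces.
\end{abstract}

\section{Introduction and Preliminaries}

We write $A$ for area measure on the unit disk $\D$ and $m$ for length measure on the unit circle
$\T$, both with total mass one. A function $f$ analytic in $\D$ belongs to the Hardy space $H^p$,
$0<p<\infty$, or to $H^\infty$, when the respective quantity
\[
\|f\|_{H^p}=\sup_{0\le r<1}\Big(\int_\T|f(r\zeta)|^p\,dm(\zeta)\Big)^{1/p},
\qquad \|f\|_{H^\infty}=\|f\|_\infty=\sup_{z\in\D}|f(z)|
\]
is finite. The functions in $H^p$ which vanish at the origin form the subspace $H^p_0$.

For finite $p$ we shall use the following description of the norm. If $\lambda>\max\{1,2/p\}$ and
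$f$ is analytic with $f(0)=0$, then
\begin{equation}\label{area}
\|f\|_{H^p}^p\asymp\int_\T\Big(\iint_\D\Big(\frac{1-|z|^2}{|1-\bar\zeta z|}\Big)^{\lambda}
|f'(z)|^2\,dA(z)\Big)^{p/2}dm(\zeta),
\end{equation}
with constants depending on $p$ and $\lambda$, and each side is finite when the other one is. This
is Calder\'on's area theorem (see \cite{Pavlovic}) combined with \cite[Lemma 4]{Arsenovic}.

Given $g\in H^\infty$, we study the operator
\[
S_gf(z)=\int_0^zf'(w)g(w)\,dw .
\]
For $0<p\le\infty$, let $\Lambda_p(g)$ be the least constant $\Lambda$ such that
\[
\|f\|_{H^p}\le\Lambda\,\|S_gf\|_{H^p}\qquad\text{for every analytic $f$ with $f(0)=0$},
\]
and let $\Lambda_p(g)=\infty$ if there is no such constant. Note that $f$ is not assumed to lie in
$H^p$.

For $a,z\in\D$ and $0<\eta<1$, put
\[
\psi_a(z)=\frac{a-z}{1-\bar az},\qquad\rho(a,z)=|\psi_a(z)|,\qquad
\sigma(a,z)=1-\rho(a,z)^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2},
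\]
\[
D_\eta(a)=\{z\in\D:\rho(a,z)<\eta\},\qquad\Delta_\eta(a)=\{z\in\D:|z-a|<\eta(1-|a|)\}.
\]
The automorphisms of $\D$ preserve $\rho$, $\sigma$ and the measure
$d\mu(z)=(1-|z|^2)^{-2}dA(z)$. From $|1-\bar az|\ge1-|a|$ we get
\begin{equation}\label{ratio}
1-|a|^2\le\frac{4}{\sigma(a,z)}\,(1-|z|^2).
\end{equation}

The value of the positive constant $C$ may differ from line to line, and $X\asymp Y$ stands for
$X/C\le Y\le CX$.

\section{Closed range and lower bounds on Hardy spaces}

Let $g\in H^\infty$ and $G_c=\{z\in\D:|g(z)|>c\}$. By \eqref{area}, $S_g$ is bounded on $H^p_0$
for every finite $p$. If $g\not\equiv0$, then $S_g$ is injective on $H_0^p$. By the open mapping
theorem, which applies for $p<1$ as well, a bounded $S_g$ then has closed range exactly when it is
bounded below.

Using D.~Luecking's theorem on dominating sets for Bergman spaces \cite{Luecking}, A.~Anderson
\cite{Anderson} showed that $S_g$ has closed range on $H^2_0$ if and only if some $G_c$ satisfies
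the density condition (ii) below. Building on \cite{McDonaldSundberg,Bourdon}, he also proved that
this condition is equivalent to (iii) and to (iv). K.~Panteris \cite[Theorem 2.2]{Panteris}
extended the characterization to $1<p<\infty$, and noted that sufficiency holds for $p=1$. His
method was carried over to analytic tent spaces with exponents in $[1,\infty)$ by
T.~Aguilar-Hern\'andez and P.~Galanopoulos \cite{AG}, and by R.~Yang and X.~Zhu \cite{YangZhu}.
These arguments rest on an area function norm, and their lower bounds depend on the density
$\delta$ in (ii). For quantitative forms of Luecking's theorem in terms of $\delta$, see
\cite{HKKO}.

Theorem \ref{main} covers the whole scale $0<p\le\infty$, and for finite $p$ it gives the optimal
lower bound. We know of no earlier result for $p=\infty$ or $p<1$, and the estimates (a) and (b)
appear to be new even for $p=2$.

In place of Luecking's method we use potential theory. Lemma \ref{BN} is the
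Beurling--Nevanlinna theorem (see \cite[Section 4.5]{Ransford}).

\begin{lemma}\label{BN}
Let $W\ge0$ be superharmonic in the disk $|z-z_0|<R$ and let $T>0$. If every circle $|z-z_0|=s$,
$0\le s<R$, contains a point at which $W\ge T$, then
\[
W(z)\ge\frac{2T}{\pi}\arcsin\frac{R-|z-z_0|}{R+|z-z_0|}.
\]
In particular, $W(z)\ge T/5$ for $|z-z_0|\le R/2$.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{main}
Let $0<p\le\infty$ and $g\in H^\infty$, $g\not\equiv0$. If $p=\infty$, assume that $S_g$ is bounded
on $H_0^\infty$. These five statements are equivalent:
\begin{enumerate}
\item[(i)] The range of $S_g:H^p_0\to H^p_0$ is closed.
\item[(ii)] For some $c,\delta>0$ and $\eta\in(0,1)$, we have
$A(G_c\cap D_\eta(a))\ge\delta A(D_\eta(a))$ for all $a\in\D$.
\item[(iii)] For some $c>0$ and $\eta\in(0,1)$, we have
\begin{equation}\label{net}
G_c\cap D_\eta(a)\ne\emptyset\qquad\text{for all }a\in\D.
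\end{equation}
\item[(iv)] $g$ is the product of an invertible element of $H^\infty$ and finitely many
interpolating Blaschke products.
\item[(v)] $S_g(H_0^p)=\{F\in H^p_0:F'/g\text{ is analytic in }\D\}$.
\end{enumerate}
Moreover, the following estimates hold for $0<p<\infty$.
\begin{enumerate}
\item[(a)] There is $C_p$, depending only on $p$, such that \eqref{net} implies
\[
\Lambda_p(g)\le\frac1c\exp\frac{C_p}{1-\eta}.
\]
\item[(b)] There are $\eta_p<1$ and an absolute constant $C_0>0$ with this property: for every
$c>0$ and $\eta\in(\eta_p,1)$, some $g$ analytic in a neighbourhood of $\overline\D$ satisfies
\eqref{net} and
\[
\Lambda_p(g)\ge\frac1c\exp\frac{C_0}{1-\eta}.
\]
\end{enumerate}
\end{theorem}

The estimate which replaces (a) for $p=\infty$ is Theorem \ref{endpoint}. For finite $p$ we need
three lemmas. Observe that \eqref{net} is preserved, with the same $c$ and $\eta$, when $g$ is
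composed with an automorphism of $\D$.

To $z\in\D$ we attach the arc $I(z)=\{\zeta\in\T:|\zeta-z|<2(1-|z|)\}$. It satisfies
$m(I(z))\ge(1-|z|)/\pi$.

\begin{lemma}\label{cover}
Suppose that $G\subseteq\D$ meets $D_\eta(a)$ for every $a\in\D$, and let $t=1-\eta^2$. There are
finitely many points $z_j\in G$ such that the arcs $I(z_j)$ are pairwise disjoint and the numbers
$d_j=1-|z_j|$ satisfy
\[
d_j\ge\frac{t^2}{16},\qquad\sum_jd_j\ge\frac{t}{24}\log\frac2t .
\]
\end{lemma}

\begin{proof}
If $\rho(a,z)<\eta$, then $\sigma(a,z)>t$. Together with $|1-\bar az|\ge 1-|a|$, this gives
\begin{equation}\label{near}
|a-z|\le|1-\bar az|\le2\sqrt{\frac{(1-|a|)(1-|z|)}{t}},\qquad1-|a|\le\frac{4(1-|z|)}{t}.
\end{equation}
The disks $D_\eta(z)$, $z\in G$, cover $\D$. Choose a finite set $G'\subseteq G$ whose disks cover
the compact set $\{|a|\le1-t/4\}$ and all meet it. By \eqref{near}, $1-|z|\ge t^2/16$ for $z\in G'$.

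We make a Vitali selection. Go through $G'$ in order of increasing modulus, and keep a point if its
arc is disjoint from the arcs of the points already kept. Call the kept points $z_j$. For every
$z\in G'$ there is $j$ with $1-|z|\le d_j$ and $I(z)\cap I(z_j)\ne\emptyset$, and then
$|z-z_j|\le4d_j$.

Let $t/4\le y\le1/2$. By \eqref{near}, for every $a$ on the circle $|a|=1-y$ there is $j$ such that
\[
y\le4d_j/t\qquad\text{and}\qquad|a-z_j|\le2\sqrt{yd_j/t}+4d_j .
\]
The projection of this circle on the real axis has length at least $1$, so
\[
1\le\sum_{j:\;y\le4d_j/t}\Big(4\sqrt{yd_j/t}+8d_j\Big).
\]
We integrate over $[t/4,1/2]$ with respect to $dy/y$. Since $t\log(2/t)\le1$, the result is
\[
\log\frac2t\le\sum_j\Big(\frac{16d_j}{t}+8d_j\log\frac2t\Big)\le\frac{24}{t}\sum_jd_j .\qedhere
\]
\end{proof}

For $h$ analytic in $\D$ and $L\ge1$, set $[h]_L=\sup_{z\in\D}(1-|z|^2)^L|h(z)|$. In the next proof
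we work at a point where this supremum is almost attained, as Anderson does for the Bloch space in
\cite{Anderson}. The comparison with a Green potential is a variant of the proof of Hall's lemma
(see \cite[Chapter 12]{Duren}).

\begin{lemma}\label{growth}
There is an absolute constant $C$ such that, if $g\in H^\infty$ satisfies \eqref{net}, then
\[
c\,[h]_L\le e^{CL/(1-\eta)}\,[gh]_L
\]
for every $L\ge1$ and every $h$ analytic in $\D$.
\end{lemma}

\begin{proof}
We may suppose that $0<[gh]_L<\infty$. First we check that $[h]_L$ is finite. We claim that there
is $\varepsilon>0$ such that, for each $a\in\D$, we have $|g|\ge\varepsilon$ on some circle
$\partial D_s(a)$ with $0<s\le1/2$. If not, choose points $a_n$ for which this fails with
$\varepsilon=1/n$. A subsequence of $g\circ\psi_{a_n}$ converges locally uniformly to a function
$k$, and $\max_{|z|\le\eta}|k(z)|\ge c$ by \eqref{net}. So $k$ has no zeros on some circle $|z|=s$
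with $0<s\le1/2$, which contradicts the choice of $a_n$. By the claim and the maximum principle,
$|h(a)|\le\varepsilon^{-1}\sup_{D_{1/2}(a)}|gh|$. Hence $[h]_L<\infty$, by \eqref{ratio}.

Normalize so that $[h]_L=1$. Replacing $g$ by $g\circ\psi_a$ and $h$ by
$(h\circ\psi_a)(\psi_a')^L$ changes neither $[h]_L$ nor $[gh]_L$, so we may assume that
$|h(0)|\ge1/2$. Define $T$ by $[gh]_L=ce^{-T}$. We have to prove that $T\le CL/(1-\eta)$, and we
may assume that $T>0$.

Let $t$, $z_j$ and $d_j$ be as in Lemma \ref{cover} for $G=G_c$, and put $r=1-t^2/32$. Then
$r-|z_j|\ge d_j/2$, so $\Delta_{1/2}(z_j)\subseteq r\D$. The function
\[
W(z)=\log\frac1{|h(z)|}+L\log\frac1{1-r}
\]
is superharmonic and non-negative in $r\D$, and $W\ge T$ on $G_c\cap r\D$. Also,
\begin{equation}\label{Wupper}
W(0)\le\log2+L\log\frac{32}{t^2}\le6L\log\frac2t .
\end{equation}
By the maximum principle for $g$, every circle in $\D$ centred at $z_j$ meets $G_c$. Lemma \ref{BN}
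therefore gives $W\ge T/5$ on the set $Y=\bigcup_j\overline{\Delta_{1/4}(z_j)}$.

Consider the Green potential of the points $z_j$ in $r\D$,
\[
\Pi(z)=\sum_j\log\Big|\frac{r^2-\bar z_jz}{r(z-z_j)}\Big|\le\sum_j\log\frac1{\rho(z_j,z)},
\]
where the inequality expresses the monotonicity of Green's function with respect to the domain.
Suppose that $z\in r\D$ and $|z-z_j|\ge d_j/4$ for all $j$. Then
$|1-\bar z_jz|\le2d_j+|z-z_j|\le9|z-z_j|$. Thus $\rho(z_j,z)\ge1/9$, and so
$\log(1/\rho(z_j,z))\le C\sigma(z_j,z)$. For $\zeta\in I(z_j)$ we have
$|1-\bar\zeta z|\le|1-\bar z_jz|+2d_j\le3|1-\bar z_jz|$, whence
\[
\sigma(z_j,z)\le18\pi\int_{I(z_j)}\frac{1-|z|^2}{|1-\bar\zeta z|^2}\,dm(\zeta).
\]
The arcs are disjoint, so $\Pi(z)\le C_1$ for an absolute constant $C_1$.

Since $\Pi$ is harmonic in $r\D\setminus Y$ and vanishes on $|z|=r$, the minimum principle yields
$W\ge T\Pi/(5C_1)$ in $r\D\setminus Y$. If $0\notin Y$, we use
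\[
\Pi(0)=\sum_j\log\frac r{|z_j|}\ge\sum_j(r-|z_j|)\ge\frac12\sum_jd_j\ge\frac t{48}\log\frac2t .
\]
If $0\in Y$, we use $W(0)\ge T/5$ and $t\log(2/t)\le1$. In both cases
\[
W(0)\ge\frac{Tt}{C}\log\frac2t .
\]
Comparing with \eqref{Wupper}, we obtain $T\le CL/t\le CL/(1-\eta)$.
\end{proof}

\begin{lemma}\label{weighted}
Let $0<q,\lambda<\infty$, and let $\omega$ be a positive continuous function in $\D$ with
\begin{equation}\label{moderate}
\omega(a)\le\Big(\frac4{\sigma(a,z)}\Big)^\lambda\omega(z),\qquad a,z\in\D.
\end{equation}
If $g\in H^\infty$ satisfies \eqref{net}, then every $h$ analytic in $\D$ satisfies
\[
c^q\iint_\D|h|^q\,\omega\,dA\le e^{C/(1-\eta)}\iint_\D|gh|^q\,\omega\,dA,
\]
where $C$ depends only on $q$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $L=\max\{1,(\lambda+4)/q\}$. The pointwise estimate in weighted Bergman spaces
\cite[Theorem 4.14]{Zhu} states that, for analytic $k$,
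\[
[k]_L^q\le(qL-1)\iint_\D|k(z)|^q(1-|z|^2)^{qL}\,d\mu(z).
\]
Apply Lemma \ref{growth} to $g\circ\psi_a$ and $h\circ\psi_a$, and then this estimate to
$k=(gh)\circ\psi_a$. Constant factors can be absorbed in $e^{C/(1-\eta)}$, so a change of variables
gives
\[
c^q|h(a)|^q\le e^{C/(1-\eta)}\iint_\D|g(z)h(z)|^q\,\sigma(a,z)^{qL}\,d\mu(z).
\]
By \eqref{ratio} and \eqref{moderate},
\[
\omega(a)(1-|a|^2)^2\sigma(a,z)^{qL}\le4^{\lambda+2}\,\omega(z)(1-|z|^2)^2\sigma(a,z)^2 .
\]
Consequently
\[
c^q|h(a)|^q\omega(a)(1-|a|^2)^2\le e^{C/(1-\eta)}\iint_\D|g(z)h(z)|^q\,\sigma(a,z)^2\,\omega(z)\,dA(z).
\]
It remains to integrate with respect to $d\mu(a)$ and to use $\iint_\D\sigma(a,z)^2\,d\mu(a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Estimate} (a). Let $\lambda=1+2/p$ and $\zeta\in\T$, and write
\[
\omega(z)=\Big(\frac{1-|z|^2}{|1-\bar\zeta z|}\Big)^\lambda
=(1-|z|^2)^{\lambda/2}\Big(\frac{1-|z|^2}{|1-\bar\zeta z|^2}\Big)^{\lambda/2}.
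\]
By Harnack's inequality, the ratio of the values of the Poisson kernel at $a$ and at $z$ is at most
$(1+\rho(a,z))/(1-\rho(a,z))\le4/\sigma(a,z)$. With \eqref{ratio}, this shows that $\omega$
satisfies \eqref{moderate}. Apply Lemma \ref{weighted} with $q=2$ and $h=f'$, raise both sides to
the power $p/2$, and integrate in $\zeta$. Since $(S_gf)'=gf'$, estimate (a) follows from
\eqref{area}.

\medskip
\emph{Estimate} (b). Put
\[
s=72(1-\eta^2),\qquad J=\Big\lfloor\frac1{4s}\Big\rfloor,\qquad n=2^J,
\]
and let $\eta$ be so close to $1$ that $J\ge3$. For $0\le j<J$ and $0\le k<2^j$, let
$z_{j,k}=(1-s2^{-j})e^{2\pi ik/2^j}$. Define
\begin{equation}\label{example}
\Phi(z)=\sum_{j,k}\frac{1-|z_{j,k}|^2}{1-\bar z_{j,k}z},\qquad
g(z)=2c\Big(z^n+\frac1n\Big)n^{\Phi(z)},\qquad f(z)=\int_0^zn^{-\Phi(w)}\,dw .
\end{equation}
Each term of $\Phi$ has positive real part in $\D$. Hence $\operatorname{Re}\Phi>0$ in $\D$ and
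$\operatorname{Re}\Phi(z_{j,k})\ge1$. Moreover, $\Phi(0)\le2sJ\le1/2$.

We verify \eqref{net}. Suppose first that $2^{-j-1}<1-|a|\le2^{-j}$ with $0\le j<J$. Choose $k$ so
that the arguments of $a$ and $z_{j,k}$ differ by at most $\pi2^{-j}$. Then
$|1-\bar az_{j,k}|\le6\cdot2^{-j}$, so $\sigma(a,z_{j,k})>s/72=1-\eta^2$, that is,
$z_{j,k}\in D_\eta(a)$. Because $z_{j,k}^n>0$, we have $|g(z_{j,k})|\ge2c$. Suppose next that
$1-|a|\le1/n$. Take $z$ on the radius through $a$ with $1-|z|=(1-|a|)/4$. Then
$\rho(a,z)\le3/4<\eta$ and $|z|^n\ge3/4$, so $|g(z)|\ge2c(3/4-1/8)>c$.

Now
\[
S_gf(z)=2c\Big(\frac{z^{n+1}}{n+1}+\frac zn\Big),\qquad\|S_gf\|_{H^p}\le\frac{4c}n,\qquad
|f'(0)|\ge n^{-1/2}.
\]
As $|f'(0)|\le C\|f\|_{H^p}$ with $C$ depending only on $p$, we get
$c\Lambda_p(g)\ge\sqrt n/(4C)$. Since $J\ge\frac1{576(1-\eta)}-1$, this proves (b).

\medskip
$(ii)\Leftrightarrow(iii)\Leftrightarrow(iv)$ These conditions do not involve $p$, and the
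equivalence of (iii) and (iv) is part of \cite[Theorem 3.9]{Anderson}. Clearly (ii) implies (iii).
Conversely, let $z\in G_c\cap D_\eta(a)$, $s=c/(4\|g\|_\infty)$ and $\eta'=(\eta+s)/(1+\eta s)$. The
Schwarz--Pick lemma gives $|g(z)-g(w)|\le2\|g\|_\infty\rho(z,w)$, so
$D_s(z)\subseteq G_{c/2}\cap D_{\eta'}(a)$. The areas of $D_s(z)$ and $D_{\eta'}(a)$ are both
comparable to $(1-|a|)^2$, with constants depending on $s$ and $\eta$. This gives (ii).

\medskip
$(iii)\Rightarrow(v)$ We have $\Lambda_p(g)<\infty$, by (a) if $p<\infty$ and by inequality
\eqref{twosided} of the next section if $p=\infty$. Let $F\in H_0^p$ with $F'/g$ analytic. Then
$f(z)=\int_0^zF'(w)/g(w)\,dw$ satisfies $S_gf=F$, and therefore $f\in H_0^p$. The opposite
inclusion holds because $S_g$ is bounded.

\medskip
$(v)\Rightarrow(i)$ The set in (v) is defined by the vanishing of certain derivatives of $F$ at the
zeros of $g$, so it is closed in $H_0^p$.

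\medskip
$(i)\Rightarrow(iii)$ We treat all $0<p\le\infty$ together, with $1/\infty=0$. If (iii) fails,
there are points $a_n$ such that $|g|\le1/n$ on $D_{1-1/n}(a_n)$. Since $g\not\equiv0$, we have
$|a_n|\to1$. Furthermore,
\[
\varepsilon_n:=\sup_{z\in\D}|g(z)|\,\sigma(a_n,z)^{1/2}
\le\max\Big\{\frac1n,\ \|g\|_\infty\sqrt{\frac2n}\Big\}\longrightarrow0 .
\]
Fix an integer $N>\frac12+\frac1p$. Write $a=a_n$ and $d=1-|a|^2$, and let
\[
f_n(z)=d^N\big((1-\bar az)^{-N}-1\big).
\]
The usual growth estimate for $H^p$ functions gives
$\|f_n\|_{H^p}\ge d^{1/p}|f_n(a)|=d^{1/p}(1-d^N)$. On the other hand,
\[
|g(z)f_n'(z)|\le\frac{N\varepsilon_n\,d^{N-1/2}}{|1-\bar az|^N(1-|z|)^{1/2}} .
\]
For $\zeta\in\T$ and $0\le r<1$ we have $3|1-\bar ar\zeta|\ge|1-\bar a\zeta|+(1-r)$. Integration
along the radius therefore yields
\[
|S_gf_n(r\zeta)|\le C\varepsilon_nd^{N-1/2}\int_0^\infty\frac{dy}{(|1-\bar a\zeta|+y)^N\sqrt y}
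=C\varepsilon_n\Big(\frac d{|1-\bar a\zeta|}\Big)^{N-1/2}.
\]
Because $N-\frac12>\frac1p$, it follows that $\|S_gf_n\|_{H^p}\le C\varepsilon_nd^{1/p}$, with $C$
depending only on $N$ and $p$. Hence
\begin{equation}\label{test}
\|S_gf_n\|_{H^p}/\|f_n\|_{H^p}\longrightarrow0,
\end{equation}
and $S_g$ is not bounded below.
\end{proof}

\section{Closed range and lower bounds on $H^\infty$}

A bounded symbol need not induce a bounded operator $S_g$ on $H_0^\infty$. The symbols which do
were studied by A.~Anderson, M.~Jovovic and W.~Smith \cite{AJS}, and were described by duality in
\cite{CPPR}. The condition
\[
\sup_{\zeta\in\T}\int_0^1|g'(r\zeta)|\,dr<\infty
\]
is sufficient, but W.~Smith, D.~Stolyarov and A.~Volberg \cite{SSV} showed that it is not
necessary. So we cannot estimate integrals of $g'$ along radii by taking absolute values. Nor is
there an analogue of \eqref{area}.

Instead we show that, on each diameter, $g$ is the sum of a function of bounded variation and a
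function which is square integrable for hyperbolic length. An algebraic identity then allows us to
use only the square of the second summand. The idea of approximating along a radius by functions
analytic in a larger domain also appears, for a different purpose, in \cite{SSV}.

In this section $\|S_g\|$ is the norm of $S_g$ on $H_0^\infty$, which may be infinite, and all
constants $C$ are absolute.

\begin{theorem}\label{endpoint}
Let $\|g\|_\infty=1$. Then $\Lambda_\infty(g)<\infty$ if and only if $S_g$ is bounded on
$H_0^\infty$ and \eqref{net} holds for some $c>0$ and $\eta\in(0,1)$. More precisely, \eqref{net}
implies
\begin{equation}\label{twosided}
\frac13\,\|S_g\|\le\Lambda_\infty(g)\le\Big(\frac2c\Big)^{C/(1-\eta)}\|S_g\| .
\end{equation}
\end{theorem}

The proof takes place in the strip $\Sigma=\{w:|\operatorname{Im}w|<\pi/2\}$. We write
$\|\cdot\|_\Sigma$ for the norm of $H^\infty(\Sigma)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the norms
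of $L^1(\R)$, $L^2(\R)$. For $v\in L^\infty(\R)$, the Gaussian mean
\[
Pv(w)=\frac1{\sqrt\pi}\int_\R e^{-(w-y)^2}v(y)\,dy
\]
is an entire function. It satisfies $|Pv|\le\|v\|_{L^\infty}$ on $\R$ and
$\|Pv\|_\Sigma\le e^{\pi^2/4}\|v\|_{L^\infty}$. If $v$ is also Lipschitz, then $(Pv)'=P(v')$, and
integration by parts on each half-line gives
\begin{equation}\label{kernel}
v(x)-Pv(x)=\int_\R K(y)\,v'(x-y)\,dy,\qquad
K(y)=\frac{\operatorname{sgn}y}{\sqrt\pi}\int_{|y|}^\infty e^{-s^2}ds,
\end{equation}
for $x\in\R$. Note that $K\in L^1(\R)$.

\begin{lemma}\label{split}
Let $\gamma\in H^\infty(\Sigma)$ with $\|\gamma\|_\Sigma\le1$, and suppose that
\begin{equation}\label{functional}
\Big|\int_{x_1}^{x_2}\phi(x)\gamma'(x)\,dx\Big|\le M\|\phi\|_\Sigma
\qquad\text{for all }\phi\in H^\infty(\Sigma)\text{ and }x_1,x_2\in\R.
\end{equation}
Then $Q=P\gamma$ and $E=\gamma-Q$ belong to $H^\infty(\Sigma)$, and
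\[
\|Q'\|_1\le CM,\qquad\|E\|_2^2\le CM .
\]
\end{lemma}

\begin{proof}
Both $\|Q\|_\Sigma$ and $\|E\|_\Sigma$ are at most $C$, and $\gamma'$ is bounded on $\R$ by Cauchy's
estimate. Let $v$ be measurable and compactly supported, with $|v|\le1$. Then $Pv\in L^1(\R)$, and
Fubini's theorem and \eqref{functional} give
\[
\Big|\int_\R v\,Q'\,dx\Big|=\Big|\int_\R(Pv)\,\gamma'\,dx\Big|\le e^{\pi^2/4}M .
\]
Taking the supremum over $v$, we get the first estimate.

The function $E^*(w)=\overline{E(\bar w)}$ belongs to $H^\infty(\Sigma)$ and equals $\overline E$ on
$\R$. All its real translates have norm $\|E\|_\Sigma$. By \eqref{kernel} and \eqref{functional},
for $x_1<x_2$,
\[
\int_{x_1}^{x_2}|E|^2\,dx=\int_\R K(y)\int_{x_1-y}^{x_2-y}E^*(x+y)\,\gamma'(x)\,dx\,dy
\le M\,\|K\|_1\|E\|_\Sigma .
\]
This is the second estimate.
\end{proof}

The function $Q$ may have zeros. The next lemma provides an analytic substitute for $1/Q^2$.

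\begin{lemma}\label{inverse}
In the setting of Lemma \ref{split}, suppose also that $0<b\le1$ and
\begin{equation}\label{mass}
\int_x^{x+1}|\gamma(y)|\,dy\ge3b\qquad\text{for all }x\in\R.
\end{equation}
Then there is $V\in H^\infty(\Sigma)$ with
\[
\|V\|_\Sigma\le Cb^{-2},\qquad\|V'\|_1\le Cb^{-3}M,\qquad\|1-VQ^2\|_1\le Cb^{-3}M .
\]
\end{lemma}

\begin{proof}
Let $Z=\{x\in\R:|Q(x)|<b\}$. If $x\in Z$, then \eqref{mass} and $\gamma=Q+E$ give
\[
3b\le b+\int_x^{x+1}|Q'|\,dy+\Big(\int_x^{x+1}|E|^2\,dy\Big)^{1/2},
\]
so one of the last two terms is at least $b$. By Chebyshev's inequality, Fubini's theorem and Lemma
\ref{split}, the Lebesgue measure of $Z$ satisfies
\[
|Z|\le b^{-1}\|Q'\|_1+b^{-2}\|E\|_2^2\le Cb^{-2}M .
\]
The function $\chi(w)=\bar w^2/\max\{|w|,b\}^4$ is bounded by $b^{-2}$ and is Lipschitz on
$\mathbb C$ with constant $2b^{-3}$. Put $v=\chi\circ Q$ on $\R$. Then $v$ is Lipschitz,
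$|v|\le b^{-2}$ and $\|v'\|_1\le Cb^{-3}M$. Also $0\le vQ^2\le1$ on $\R$, and $vQ^2=1$ outside $Z$.

Take $V=Pv$. The first two estimates follow from $\|V\|_\Sigma\le C\|v\|_{L^\infty}$ and
$\|V'\|_1\le\|v'\|_1$. Since $|Q|\le1$ on $\R$, \eqref{kernel} gives
\[
\|1-VQ^2\|_1\le|Z|+\|v-V\|_1\le|Z|+\|K\|_1\|v'\|_1\le Cb^{-3}M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
\emph{Necessity and the lower estimate.} Suppose that $\Lambda=\Lambda_\infty(g)<\infty$. The choice
$f(z)=z$ shows that $\Lambda\ge1$. Given $\varphi\in H_0^\infty$, let $f=2g\varphi-S_g\varphi$. Then
$f(0)=0$ and
\[
gf'=2gg'\varphi+g^2\varphi'=(g^2\varphi)',
\]
so $S_gf=g^2\varphi$ and $\|f\|_\infty\le\Lambda\|\varphi\|_\infty$. Hence
$\|S_g\|\le2+\Lambda\le3\Lambda$. Moreover, \eqref{net} holds for some $c$ and $\eta$. Otherwise we
would have \eqref{test}, whose proof used only that $g\in H^\infty$ and $g\not\equiv0$.

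\medskip
\emph{Sufficiency and the upper estimate.} Assume \eqref{net}, so that $c<1$, and let
$M=6\|S_g\|<\infty$. Taking the supremum over the unit ball of $H_0^\infty$ in
$|(S_g\varphi)'(a)|=|g(a)||\varphi'(a)|$, we see that $\|S_g\|\ge\|g\|_\infty=1$.

Let $f$ be analytic with $f(0)=0$, and suppose that $F=S_gf$ satisfies $\|F\|_\infty\le1$. Fix
$\zeta\in\T$. The function $\tau(w)=\zeta\tanh(w/2)$ maps $\Sigma$ conformally onto $\D$, and maps
$\R$ onto the diameter through $\zeta$. Set
\[
\gamma=g\circ\tau,\qquad u=f\circ\tau,\qquad U=F\circ\tau,
\]
so that $U'=\gamma u'$ and $u(0)=0$. We have to bound $u$ on $\R$, uniformly in $\zeta$.

First, $\gamma$ satisfies \eqref{functional}. Indeed, let $\phi\in H^\infty(\Sigma)$ and
$\varphi=\phi\circ\tau^{-1}$. Then $g\varphi-S_g(\varphi-\varphi(0))$ is a primitive of
$\varphi g'$, and its modulus is at most $(1+2\|S_g\|)\|\phi\|_\Sigma\le\frac M2\|\phi\|_\Sigma$.

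Next we verify \eqref{mass}. Fix $x\in\R$. By the addition formula for $\tanh$, we have
$\gamma(x+y)=k(\tanh(y/2))$, where $k$ is the composition of $g$ with an automorphism of $\D$. By
\eqref{net}, $|k(z_0)|>c$ at some point with $|z_0|<\eta$. The harmonic measure in $\D$ of the
segment $[0,\tanh\frac12]$ is at least $1/C$ on $|z|\le1/2$. By the minimum principle it is at
least $C^{-1}\log(1/|z|)$ on $1/2<|z|<1$. So its value at $z_0$ is at least $(1-\eta)/C$. Since
$|k|\le1$, the two-constants theorem gives
\[
\max_{[x,x+1]}|\gamma|\ge\beta:=c^{C/(1-\eta)} .
\]
By the Schwarz--Pick lemma, $|\gamma'|\le1/2$ on $\R$. Hence $|\gamma|\ge\beta/2$ on a subinterval
of $[x,x+1]$ of length $\beta$, and \eqref{mass} holds with $b=\beta^2/6$.

Finally, $[gf']_1=[F']_1\le1$ by the Schwarz--Pick lemma. Lemma \ref{growth} with $L=1$ gives
\begin{equation}\label{bloch}
|u'(x)|=\tfrac12(1-|\tau(x)|^2)\,|f'(\tau(x))|\le\kappa:=c^{-1}e^{C/(1-\eta)},\qquad x\in\R.
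\end{equation}

Now let $Q$, $E$ and $V$ be given by Lemmas \ref{split} and \ref{inverse}. From $E=\gamma-Q$ we get
$Q^2=E^2+\gamma(2Q-\gamma)$. Since $\gamma u'=U'$, this leads to the identity
\begin{equation}\label{identity}
u'=u'\,(1-VQ^2)+u'\,VE^2+U'\,V(2Q-\gamma).
\end{equation}
Integrate \eqref{identity} from $0$ to $x\in\R$, and write the result as $u(x)=I_1+I_2+I_3$. By
\eqref{bloch} and the two lemmas,
\[
|I_1|\le\kappa\,\|1-VQ^2\|_1\le C\kappa b^{-3}M,\qquad
|I_2|\le\kappa\,\|V\|_\Sigma\|E\|_2^2\le C\kappa b^{-2}M .
\]
In $I_3$ we integrate by parts:
\[
I_3=\Big[UV(2Q-\gamma)\Big]_0^x-\int_0^xUV'(2Q-\gamma)\,dy-2\int_0^xUVQ'\,dy+\int_0^xUV\gamma'\,dy .
\]
On $\R$ we have $|U|\le1$ and $|2Q-\gamma|\le3$. So the first three terms have moduli at most
$6\|V\|_\Sigma$, $3\|V'\|_1$ and $2\|V\|_\Sigma\|Q'\|_1$. The function $UV$ is bounded and analytic
in the whole strip, so \eqref{functional} bounds the fourth term by $M\|V\|_\Sigma$. As $M\ge1$, we
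get $|I_3|\le Cb^{-3}M$. Altogether,
\[
|f(\zeta\tanh(x/2))|=|u(x)|\le C\kappa b^{-3}M\le\Big(\frac2c\Big)^{C/(1-\eta)}\|S_g\| .
\]
Since $\zeta\in\T$ and $x\in\R$ are arbitrary, \eqref{twosided} follows.
\end{proof}

\begin{remark}
Estimate (a) of Theorem \ref{main} fails for $p=\infty$, even for symbols analytic across $\T$. For
$0<r<1$, let $f_r(z)=i\log\frac{1+rz}{1-rz}$ and $g_r=e^{f_r}$. Then $e^{-\pi/2}<|g_r|<e^{\pi/2}$ in
$\D$ and $S_{g_r}f_r=g_r-1$, while $\|f_r\|_\infty\to\infty$ as $r\to1$.
\end{remark}

\begin{remark}
Conditions (ii)--(iv) also characterize the non-zero bounded operators $S_g$ with closed range on
the disk algebra modulo constants. Indeed, applying $S_g$ to dilations shows that such an operator
is bounded on $H_0^\infty$, so Theorem \ref{endpoint} gives sufficiency. Necessity holds because the
functions $f_n$ in \eqref{test} belong to the disk algebra.
\end{remark}

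\section{Lower bounds on BMOA and Besov spaces}

For analytic $f$ with $f(0)=0$, we use the following norms of $BMOA$ and of the Besov space $B^p$,
$1<p<\infty$:
\[
\|f\|_{BMOA}^2=\sup_{a\in\D}\iint_\D|f'(z)|^2\sigma(a,z)\,dA(z),\qquad
\|f\|_{B^p}^p=\iint_\D|f'(z)|^p(1-|z|^2)^{p-2}\,dA(z).
\]
Panteris \cite{Panteris} proved that condition (ii) of Theorem \ref{main} characterizes closed range
on these spaces too. Lemma \ref{weighted} gives the optimal constant.

\begin{theorem}
Let $X$ be $BMOA$ or $B^p$, $1<p<\infty$. There is $C_X$, depending only on $X$, such that
\[
\|S_gf\|_X\ge c\,e^{-C_X/(1-\eta)}\,\|f\|_X
\]
whenever $g\in H^\infty$ satisfies \eqref{net} and $f$ is analytic with $f(0)=0$. The quantity
$C_X/(1-\eta)$ cannot be replaced by one which is $o(1/(1-\eta))$ as $\eta\to1$.
\end{theorem}

\begin{proof}
By \eqref{ratio} and the invariance of $\sigma$, each weight $\sigma(a,\cdot)=1-|\psi_a|^2$
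satisfies \eqref{moderate} with $\lambda=1$. The weight $(1-|z|^2)^{p-2}$ satisfies it with
$\lambda=p$, because $|p-2|\le p$. The inequality now follows from Lemma \ref{weighted} with $h=f'$.

For the last assertion we use the functions in \eqref{example}, and the estimate
$|f'(0)|\le C\|f\|_X$. If $X=BMOA$, then $\|S_gf\|_X\le C\|S_gf\|_\infty\le Cc/n$, while
$|f'(0)|\ge n^{-1/2}$. If $X=B^p$, put $\theta=1-1/p$ and take $J=\lfloor\theta/(4s)\rfloor$ in the
construction. This does not affect the proof of \eqref{net}, and it gives $\Phi(0)\le\theta/2$. Thus
$|f'(0)|\ge n^{-\theta/2}$, whereas $(S_gf)'(z)=2c(z^n+1/n)$ gives $\|S_gf\|_X\le Ccn^{-\theta}$. In
both cases $\log n\asymp1/(1-\eta)$ as $\eta\to1$, which completes the proof.
\end{proof}

\end{document}
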